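\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tb}{\bar\theta}
\newcommand{\rb}{\bar\rho}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Global stability of planar entropy waves]{Global stability of planar entropy waves for the 3-d Navier--Stokes--Fourier equations with arbitrarily large data}
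\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of the three-dimensional Navier--Stokes--Fourier equations in $\R\times\T^2$ whose far-field states are joined by an entropy wave. The gas is that of the Feireisl--Novotn\'y existence theory. We prove that if the strength of the wave is below a threshold which does not depend on the data, then every finite-energy weak solution converges to the planar viscous entropy wave. The data may be arbitrarily large and discontinuous, and may contain vacuum. For waves of arbitrary strength the same holds if the initial layer is wide and the relative energy is at most a fixed fraction of its width. The limit is a fixed profile in Eulerian coordinates, without shift. Global weak solutions are shown to exist for all strengths and all finite-energy data. The proof places the wave in an averaged mass coordinate and rests on a scale-invariant estimate for the regions where the gas is strongly compressed.
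\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and the problem}
We consider a viscous, heat-conducting gas in $\Omega=\R\times\T^2$, $\T=\R/\mathbb Z$:
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\St,\\
\p_t(\rho s)+\dv(\rho su)=\dv(\kappa\nabla\log\theta)+\sigma.
\end{cases}
\end{equation}
Here $\rho,u,\theta$ are the density, velocity and temperature, $s$ is the specific entropy, and
\[
\St=\mu(\theta)\big(\nabla u+\nabla u^t-\tfrac23\dv u\,\mathbb I\big)+\mu_b(\theta)\dv u\,\mathbb I .
\]
For smooth flows the entropy production is $\sigma=\theta^{-1}\St:\nabla u+\kappa(\theta)|\nabla\log\theta|^2$, and the third equation is equivalent to conservation of energy. We prescribe
\begin{equation}\label{far}
(\rho,u,\theta)\to(\rho_\pm,0,\theta_\pm)\quad\text{as }x_1\to\pm\infty,\qquad p(\rho_-,\theta_-)=p(\rho_+,\theta_+)=p_* .
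\end{equation}
For the Euler equations these states form a stationary contact discontinuity, the entropy wave, of strength $\delta=|\theta_+-\theta_-|$. Heat conduction spreads it into a layer of width $\sqrt t$, the viscous entropy wave.

Duan, Huang, Li and Xu \cite{DHLX} proved, for the ideal polytropic gas, that a weak viscous entropy wave in $\Omega$ attracts small $H^3$ perturbations. The question behind such a theorem is whether the far-field states alone decide the large-time state of the gas, whatever the initial data. For large data in three dimensions the question has to be asked of weak solutions, and for a gas for which they exist. We use the standard class of Feireisl and Novotn\'y \cite{FN,FN2}, a monatomic gas with radiation. With $Z=\rho\theta^{-3/2}$ and a constant $a>0$,
\begin{equation}\label{EOS}
p=\theta^{5/2}P(Z)+\tfrac a3\theta^4,\qquad \rho e=\tfrac32\theta^{5/2}P(Z)+a\theta^4,\qquad \rho s=\rho\,\mathcal S(Z)+\tfrac{4a}3\theta^3 .
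\end{equation}
Here $P\in C^1[0,\infty)\cap C^\infty(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and for $Z>0$
\[
0<\tfrac53P-ZP'\le CZ,\qquad \lim_{Z\to\infty}Z^{-5/3}P>0,\qquad \mathcal S'=-\tfrac32Z^{-2}\big(\tfrac53P-ZP'\big),\qquad \mathcal S(\infty)=0 .
\]
The transport coefficients are smooth on $[0,\infty)$ and satisfy
\begin{equation}\label{transport}
\mu\simeq1+\theta,\qquad|\mu'|\lesssim1,\qquad0\le\mu_b\lesssim1+\theta,\qquad\kappa\simeq1+\theta^3 .
\end{equation}
These laws obey Gibbs' relation, $\p_\rho p>0$ and $\p_\theta e>0$. Since $P\simeq Z+Z^{5/3}$ and $0\le\mathcal S\lesssim1+1/Z$,
\begin{equation}\label{growth}
\rho^{5/3}+\theta^4\lesssim p\simeq\rho e\lesssim1+\rho^{5/3}+\theta^4,\qquad0\le\rho s\lesssim1+\rho+\theta^3 .
\end{equation}

For this gas we answer the question affirmatively when $\delta\le\delta_0$, where $\delta_0$ is independent of the data (Theorem \ref{T1}). For waves of any strength we find a basin of attraction whose size is proportional to the width of the layer (Theorem \ref{T2}).

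\subsection{Literature review}
In one dimension, contact waves were studied for artificial viscosity by Liu and Xin \cite{LX}, under two structural conditions. For the Navier--Stokes equations, stability of weak waves under small perturbations is due to Huang, Matsumura and Xin \cite{HMX}, Huang, Xin and Yang \cite{HXY}, and Huang, Li and Matsumura \cite{HLM}. Large one-dimensional perturbations were treated by Huang and Wang \cite{HW}, Peng, Shi and Wu \cite{PSW}, Wang and Zhang \cite{WZ}, and, with the optimal rate, Li and Liu \cite{LL1}. In these four works the admissible strength depends on the size of the data. Strong waves with special classes of data are considered in \cite{Zh}.

In three dimensions, the result of \cite{DHLX} was followed by stability theorems in $\R^3$ of Huang, Li, Wu and Xu \cite{HLWX} and of Li and Liu \cite{LL2}. The last paper allows a large planar perturbation, but the three-dimensional part must have small energy. All three concern weak waves and smooth solutions without vacuum.

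Large data have been treated by relative entropy in a different problem, the zero dissipation limit on a bounded time interval. See Vasseur and Wang \cite{VW} in one dimension, and Kang, Vasseur and Wang \cite{KVW} in three. We know of no earlier theorem on the time-asymptotic stability of an entropy wave under multi-dimensional perturbations of large energy.

\subsection{Difficulties and strategy}
\leavevmode

\noindent\textbf{Difficulties.}
\begin{itemize}
\item In Eulerian coordinates the relative energy inequality contains a quadratic term with coefficient $t^{-1/2}$. This reflects the failure of the left structural condition emphasized in \cite{DHLX}. The remedies used for smooth solutions need pointwise bounds and derivative estimates. A weak solution has neither, and it does not satisfy a local energy balance.
\item To make the threshold independent of the data we compare the solution with a layer of large width $L$. The relative energy is then of order $\delta^2L$. So every estimate has to hold for energies proportional to $L$, with no loss, although this energy may concentrate in a unit volume.
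\item The remaining quadratic terms have the critical coefficient $1/t$, with a large constant if the wave is strong.
\item For the gas \eqref{EOS} the contact curve is in general not straight, so the right structural condition fails too. The layer emits sound at all times, and this moves it by a distance comparable to its width.
\end{itemize}

\noindent\textbf{Strategies.}
\begin{itemize}
\item We evaluate the wave at a mass coordinate $y$, built from the density averaged over the cross-section and over unit length. The material derivative of $y$ is controlled by $\nabla u$, which removes the term of order $t^{-1/2}$. The idea of letting the reference temperature move with the fluid is taken from \cite{VW,KVW}.
\item The price is that the wave becomes steep where the gas is compressed. Lemma \ref{L:comp} controls these regions with the exact power needed. It uses an interaction functional in the spirit of Bony \cite{Bo}, localized at a length which depends on the level of the density.
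\item Inside the layer, small scales of the density are controlled by the pressure test function of Lions \cite{Li}. Long acoustic waves are controlled by a transversal weight, as in Goodman \cite{Go} and \cite{DHLX}. Long entropy waves are controlled by duality with a backward heat equation, which replaces the heat kernel inequality of \cite{HLM}. None of these steps needs $\delta$ to be small.
\item The Eulerian position of the layer is found by a second duality argument, on the acoustic scale.
\end{itemize}

Section \ref{S2} constructs the wave and states the results. Section \ref{S3} proves the energy estimate, Section \ref{S4} the convergence in Eulerian coordinates, and Section \ref{S5} the existence of solutions.

\section{Construction of the ansatz and main theorems}\label{S2}

Fix $p_*>0$ and a compact interval $J\subset(0,(3p_*/a)^{1/4})$, and let $\theta_\pm\in J$. Every pair \eqref{far} of positive states is covered by some $J$. Unless indicated otherwise, constants depend only on the gas, $p_*$ and $J$. We write $\int$ for $\int_\Omega dx$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\mathring f=\int_{\T^2}f\,dx_2dx_3$, and $D_t=\p_t+u\cdot\nabla$. Statements about a given time are meant for almost every time.

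\subsection{The planar viscous entropy wave}
For $\Theta\in J$ define $R(\Theta)$ by $p(R,\Theta)=p_*$, and set
\[
V=1/R,\qquad S=s(R,\Theta),\qquad c_p=\Theta S',\qquad k=\kappa R,\qquad z=R\,(\p_\rho p|_s)^{1/2}.
\]
The functions $c_p,k,z$ are smooth and positive; $z$ is the acoustic impedance, and $z_\pm=z(\theta_\pm)$. In the mass variable $y$, heat conduction at constant pressure is described by
\begin{equation}\label{prof}
c_p(\tb)\tb_t=(k(\tb)\tb_y)_y,\qquad\tb(\pm\infty,t)=\theta_\pm .
\end{equation}
By \cite{DP}, \eqref{prof} has a unique self-similar solution $\tb=\Theta_*(y/\sqrt t)$, and $\Theta_*$ is monotone. The flux $k\Theta_*'$ has logarithmic derivative $-\xi c_p/(2k)$, and $\int_\R|\Theta_*'|d\xi=\delta$. Hence
\begin{equation}\label{gauss}
|\Theta_*^{(i)}(\xi)|\le C_i\,\delta\,e^{-c\xi^2},\qquad i\ge1 .
\end{equation}
We write $\rb,\bar v,\bar s,\bar k,\bar z$ for $R,V,S,k,z$ evaluated at $\tb$. The functions $c_p,V',S',k'$ are also evaluated at $\tb$.

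The position of the particle $y$ is $\bar x(y,t)=\sqrt t\,\Xi(y/\sqrt t)$, where $\Xi'=V(\Theta_*)$. Its velocity is
\[
\bar x_t=t^{-1/2}U(y/\sqrt t),\qquad U=\tfrac12(\Xi-\xi\Xi').
\]
By \eqref{gauss}, $U$ has limits $U_\pm$ at $\pm\infty$. We fix the additive constant in $\Xi$ by
\begin{equation}\label{match}
z_+U_++z_-U_-=0 ,
\end{equation}
which says that the sound waves emitted to the two sides carry the same pressure. Let $\bar y(\cdot,t)$ be the inverse of $\bar x(\cdot,t)$. The \emph{viscous entropy wave} is
\[
\theta^E(x_1,t)=\tb(\bar y(x_1,t),t),\qquad\rho^E=R(\theta^E).
\]
It is a function of $x_1/\sqrt t$. For the ideal polytropic gas this construction gives $U_\pm=0$ and the diffusion wave used in \cite{DHLX}.

\subsection{Weak solutions and the mass coordinate}
For $\Theta\in J$ let $g(\Theta)=e(R,\Theta)-\Theta S+p_*V$, so that $g'=-S$. The relative energy is
\[
\E(\Theta)=\tfrac12\rho|u|^2+H(\Theta),\qquad H(\Theta)=\rho e-\Theta\rho s-g(\Theta)\rho+p_* .
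\]
The function $H$ is a nondegenerate quadratic to leading order near $(R(\Theta),\Theta)$, and is bounded below by $c(1+\rho e)$ away from this point \cite[Proposition 3.2]{FN}. With \eqref{growth} this gives
\begin{equation}\label{coer}
H(\Theta)\simeq\min\{|\rho-R|^2,|\rho-R|^{5/3}\}+|\theta-\Theta|^2+|\theta-\Theta|^4,\qquad
\E(\Theta_1)\lesssim\E(\Theta_2)+|\Theta_1-\Theta_2|^2 .
\end{equation}
Fix a smooth $J$-valued function $\theta_B(x_1)$ equal to $\theta_\pm$ for $\pm x_1\ge1$. Measurable data $\rho_0\ge0$, $u_0$, $\theta_0>0$ have \emph{finite energy} if $\int\E(\theta_B)<\infty$ initially.

\begin{Def}\label{D:weak}
A \emph{finite-energy weak solution} is a triple $\rho\ge0$, $u$, $\theta>0$ such that, on every bounded time interval, $\E(\theta_B)\in L^\infty_tL^1_x$ and $u,\ \theta-\theta_B,\ \log(\theta/\theta_B)\in L^2_tH^1_x$, and the following hold.
\begin{enumerate}
\item[(i)] The equations \eqref{NS} hold in distributions, with finite-energy initial data. The continuity equation also holds in the renormalized sense.
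\item[(ii)] $\sigma$ is a Radon measure on $[0,\infty)\times\Omega$, and $\sigma\ge\theta^{-1}\St:\nabla u+\kappa|\nabla\log\theta|^2$.
\item[(iii)] For $\Theta=\theta_B$ and almost every $\tau>0$,
\begin{equation}\label{ball}
\Big[\int\E(\Theta)\Big]_0^\tau+\int_{[0,\tau]\times\Omega}\Theta\,d\sigma
\le\int_0^\tau\!\!\int\big(\kappa\nabla\log\theta\cdot\nabla\Theta-\rho(s-S(\Theta))D_t\Theta\big)dt .
\end{equation}
\end{enumerate}
\end{Def}

This is the notion of \cite{FN}, with the energy balance in the ballistic form of \cite{CF}. Smooth solutions which decay at infinity satisfy \eqref{ball} with equality. The inequality extends to every Lipschitz $J$-valued $\Theta(x,t)$ for which $\Theta-\theta_B$ and its first derivatives decay exponentially in $x_1$. To see this, test the entropy equation with $\Theta-\theta_B$ and the continuity equation with $g(\Theta)-g(\theta_B)$.

Let $\eta(x_1)=\frac12e^{-|x_1|}$ and $[f]=\eta*\mathring f$. For each $x_1$ this is the mean of $f$ for a probability measure on $\Omega$. Put
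\[
r=[\rho]>0,\qquad j=[\rho u_1],\qquad w=j/r .
\]
On bounded time intervals $r$ and $j$ are bounded, and $\p_tr+\p_1j=0$. Given a parameter $t_0>0$, define the \emph{mass coordinate} $y(x_1,t)$ by
\[
\p_1y=r,\qquad\p_ty=-j,\qquad y(0,0)=\bar y(0,t_0).
\]
On bounded time intervals $y$ is Lipschitz and $|y|$ grows linearly in $|x_1|$. Its material derivative is
\[
\omega:=D_ty=r(u_1-w).
\]

\subsection{Main results}

\begin{Thm}[Arbitrary data]\label{T1}
There is $\delta_0>0$, depending only on the gas, $p_*$ and $J$, with the following property. Let $|\theta_+-\theta_-|\le\delta_0$, and let $(\rho,u,\theta)$ be any finite-energy weak solution. Then there is $t_0>0$ such that, with $\tb=\tb(y(x_1,t),t+t_0)$, for every $\nu>0$ and as $t\to\infty$,
\begin{equation}\label{Ca}
\int\E(\tb)(t)+\int_0^t\big(\|\nabla u\|_2^2+\|\nabla\log(\theta/\tb)\|_2^2\big)d\tau=O(t^\nu).
\end{equation}
Moreover, the solution converges to the viscous entropy wave in Eulerian coordinates: for every $\nu>0$,
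\begin{gather}
\frac1{\sqrt t}\int\E(\theta^E)(t)+\sup_{x_0\in\R}\frac1{t^\nu}\int_{|x_1-x_0|<t^\nu}\E(\theta^E)(t)\,dx\longrightarrow0,\label{Cb}\\
\frac1t\int_t^{2t}\!\!\int\big(\E(\theta^E)-\nu\big)_+\,d\tau\longrightarrow0 .\label{Cc}
\end{gather}
\end{Thm}

\begin{Thm}[Arbitrary strength]\label{T2}
There is $\e_0>0$, depending only on the gas, $p_*$ and $J$, with the following property. Let $\theta_\pm\in J$ be arbitrary. Suppose that for some $t_0\ge\e_0^{-2}$ the initial data satisfy
\begin{equation}\label{basin}
\int\E\big(\theta^E(\cdot,t_0)\big)\le\e_0\sqrt{t_0}.
\end{equation}
Then every finite-energy weak solution with these data satisfies \eqref{Ca}--\eqref{Cc}.
\end{Thm}

\begin{Thm}[Existence]\label{T3}
For all $\theta_\pm\in J$ and all finite-energy data there is a global finite-energy weak solution.
\end{Thm}

\begin{Rem}
The first part of \eqref{Cb} is strong convergence in the self-similar variable. It fails if $\delta>0$ and the profile is shifted by a nonzero multiple of $\sqrt t$, so \eqref{match} is forced. Weak solutions need not be bounded, and \eqref{Cc} takes the place of uniform convergence. It implies that $\sup_{x_0}\int_{|x_1-x_0|<1}\E(\theta^E)dx$ tends to zero in time average.
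\end{Rem}

\begin{Rem}
Theorem \ref{T2} allows a wave of any strength and a perturbation of any prescribed energy, provided the layer is wide enough. The case of a strong wave with data outside \eqref{basin} is not settled here. Nor do we treat the ideal polytropic gas with constant coefficients, since the proof uses \eqref{transport} and \eqref{growth}.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{T1}, assuming Theorem \ref{T2}]
Let $E_B$ be the initial value of $\int\E(\theta_B)$. By \eqref{gauss} and \eqref{coer}, the left side of \eqref{basin} is at most $C_0(1+E_B+\delta^2\sqrt{t_0})$. Choose $\delta_0^2=\e_0/(2C_0)$, and then $t_0$ large in terms of $E_B$.
\end{proof}

\subsection{Elementary estimates on averages}
At a fixed time, set
\[
m=1+[\rho^{6/5}]^{5/6},\qquad d(x_1)^2=\int_\Omega e^{-|x_1-\tilde x_1|/4}|\nabla u(\tilde x)|^2d\tilde x .
\]
Note that $\|d\|_2\lesssim\|\nabla u\|_2$.

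\begin{Lem}\label{L:av}
Suppose that $\int\E\le A$ with $A\ge1$, where $\E=\E(\Theta)$ for a measurable $J$-valued function $\Theta$.
\begin{enumerate}
\item[(i)] We have $r\le m\lesssim A^{3/5}$ and $m^4\lesssim(1+r)^{7/3}(1+[p])$. For every interval $\mathcal I$ and every function $f(y)$,
\[
c|\mathcal I|-CA\le\int_{\mathcal I}r\,dx_1\le C|\mathcal I|+CA,\qquad\int|f(y)|\lesssim\int_\R|f|\,dy+A\sup|f| .
\]
\item[(ii)] $[|u-[u]|^6]^{1/6}+|\p_1[u]|\lesssim d$ and $r|w-[u_1]|+r|\p_1w|\lesssim md$.
\item[(iii)] $\|\omega\|_2\lesssim A^{3/5}\|\nabla u\|_2$. If $G_0(x_1)>0$ and $|\p_1\log G_0|\le1$, then for every $f$
\[
\int G_0|f\omega|\lesssim\int G_0\,m\,[|f|^{6/5}]^{5/6}\,d .
\]
In particular, if $|f|\lesssim\E^{1/2}+\E^\alpha$ with $\frac12\le\alpha\le\frac56$, then $\int|f\omega|\lesssim A^{3/5+\alpha}\|\nabla u\|_2$.
\item[(iv)] For Lipschitz, exponentially decaying $f(y)$,
\[
\Big|\int(r-\rho)f\Big|\le\int r^2|f_y|,\qquad\Big|\int\rho\,\omega f\Big|\lesssim\int r^2md\,|f_y| .
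\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The first bound follows from $[\rho^{5/3}]\lesssim A$, and the second by interpolation between $L^1$ and $L^{5/3}$. Since $[|\rho-R(\Theta)|]\lesssim[\E]^{1/2}+[\E]$, we have $r\lesssim1+[\E]$ and $|\{r<c\}|\lesssim A$. This gives the rest.

(ii) Let $Q_i=(x_1+i,x_1+i+1)\times\T^2$, and let $u_{Q_0}$ be the mean of $u$ on $Q_0$. Chaining the Sobolev--Poincar\'e inequality gives $\|u-u_{Q_0}\|_{L^6(Q_i)}\lesssim(1+|i|)^{1/2}e^{|i|/8}d$. The sixth powers are summable against $e^{-|i|}$, which proves the first bound. H\"older's inequality then gives $r|w-[u_1]|+[\rho|u_1-w|]\lesssim md$. Finally, $r\p_1w=\p_1j-w\p_1r$ and $|\eta'|=\eta$, so $r|\p_1w|\le[\rho|u_1-w|]$.

(iii) For $f\ge0$, the function $[f]$ changes by at most a factor $e$ over unit distance. So for $|\tilde x_1-x_1|\le1$,
\[
|\omega(\tilde x)|\lesssim r(x_1)\,\big|u_1(\tilde x)-[u_1](x_1)\big|+(md)(x_1).
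\]
Thus the $L^6$ norm of $\omega$ on this slab is $\lesssim(md)(x_1)$. Apply H\"older's inequality on the slab and integrate in $x_1$. The last assertion follows from Jensen's inequality, $[\E]\le A$ and $\int[\E]\le A$.

(iv) Since $\eta-\eta''$ is the Dirac mass, $r-\mathring\rho=\p_1^2r$, and the cross-sectional mean of $\rho\omega$ is
\[
j\,\p_1^2r-r\,\p_1^2j=-\p_1(r^2\p_1w).
\]
Integrate by parts, and use $|\p_1r|\le r$ and (ii).
\end{proof}

We also use two inequalities for $f\in H^1(\Omega)$. If $B\subset\Omega$ has measure $\lesssim A$, where $A\ge1$, then
\begin{equation}\label{poin}
\|f\|_2^2\lesssim\|f\|_{L^2(\Omega\setminus B)}^2+A^2\|\nabla f\|_2^2,\qquad
\|f\|_6^2\lesssim\|\nabla f\|_2^2+\|f\|_2^{4/3}\|\nabla f\|_2^{2/3}.
\end{equation}
The first is Poincar\'e's inequality on slabs of length $1+2|B|$. The second follows by treating $\mathring f$ and $f-\mathring f$ separately.

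Finally, \eqref{gauss} shows that for $0<\nu\le\frac12$,
\begin{equation}\label{compare}
|y-\bar y(\cdot,t)|\le\nu(\sqrt t+|\bar y|)\quad\Longrightarrow\quad
\|\tb(y,t)-\theta^E\|_\infty+t^{-1/4}\|\tb(y,t)-\theta^E\|_2\lesssim\nu .
\end{equation}

\section{Proof of Theorem \ref{T2}: the energy estimate}\label{S3}

In this section and the next we translate time so that the initial time is $t_0$. Functions of $(y,t)$ are evaluated at $y=y(x_1,t)$, and subscripts denote their derivatives in $(y,t)$. Thus $\p_1f=rf_y$ and $D_tf=f_t+\omega f_y$.

\subsection{Systems for the perturbation}
We write $\E=\E(\tb)$, $H=H(\tb)$, $h=[H]$, and
\begin{gather*}
\zeta=\log(\theta/\tb),\qquad\pi=p-p_*,\qquad\Sigma=\rho(s-\bar s),\qquad\sigma'=\sigma-\kappa|\nabla\log\theta|^2\ge\theta^{-1}\St:\nabla u,\\
E=\int\E,\qquad D=\int\big(|\nabla u|^2+\kappa|\nabla\zeta|^2\big).
\end{gather*}
By \eqref{growth} and \eqref{coer},
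\begin{equation}\label{pw}
|\rho-\rb|+|\Sigma|\lesssim H^{1/2}+H^{3/4},\qquad|\pi|\lesssim H^{1/2}+H,\qquad|\rho u|\lesssim\E^{1/2}+\E^{4/5}.
\end{equation}
We split the heat flux as $\kappa\tb\nabla\log\theta=\bar Fe_1+F$, where
\[
\bar F=\bar k\tb_y,\qquad F=\kappa\tb\nabla\zeta+(\kappa r-\bar k)\tb_ye_1 .
\]
By \eqref{prof}, $\bar F_y=c_p\tb_t=\tb\bar s_t$. The velocity of the wave is cut off on the acoustic scale by setting $\bar u=\bar x_t\sech(y/t)$. Since $\bar x_{ty}=\bar v_t$,
\begin{equation}\label{ubar}
|\bar u|\lesssim t^{-1/2}e^{-|y|/t},\qquad|\bar u_t|+|\bar u_y-\bar v_t|\lesssim t^{-3/2}e^{-|y|/t}.
\end{equation}

Take $\Theta=\tb$ in \eqref{ball}, and subtract the momentum equation tested with $\bar ue_1$. The heat conduction terms add up to $-\int(\bar Fe_1+F)\cdot\nabla\zeta$. We obtain
\begin{equation}\label{REI}
\Big[E-\int\rho u_1\bar u\Big]_{t_0}^\tau+\int_{[t_0,\tau]\times\Omega}\tb\,d\sigma'+\int_{t_0}^\tau\!\!\int\kappa\tb|\nabla\zeta|^2dt\le\int_{t_0}^\tau(I_1+I_2+I_3+I_4)\,dt,
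\end{equation}
where
\begin{align*}
I_1&=\int\tb_t\,(c_pr\zeta-\Sigma-V'r\pi),&I_2&=-\int\tb_y\big(\Sigma\omega+(\kappa r-\bar k)\p_1\zeta\big),\\
I_3&=-\int\big(\rho u_1\bar u_t+r\pi(\bar u_y-\bar v_t)\big),&I_4&=\int\bar u_y\,(r\St_{11}-\rho u_1\omega).
\end{align*}

Next let $\phi(y,t)$ be Lipschitz with exponential decay. Test the entropy equation with $\tb\phi$ and the continuity equation with $\tb\bar s\phi$. The heat conduction terms are now $\int(\bar Fe_1+F)\cdot(\phi\nabla\zeta-\nabla\phi)$. After integration by parts in the terms containing $\bar F$, we find, as measures in time,
\begin{equation}\label{ent}
\frac d{dt}\int\tb\Sigma\phi=\int\big\{\Sigma(\tb\phi)_t-r\zeta(\bar F\phi)_y-rF_1\phi_y\big\}+\mathcal Q[\phi],
\end{equation}
where
\[
\mathcal Q[\phi]=\int\big\{\tb\phi\,\sigma'+\Sigma\omega(\tb\phi)_y+\phi F\cdot\nabla\zeta+(r-\rho)\bar F_y\phi-\rho\omega\,\tb\bar s_y\phi\big\}.
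\]

\subsection{Proof of \eqref{Ca}}
\leavevmode

\noindent\textbf{(i) A continuous majorant.}
By \eqref{ubar} and Lemma \ref{L:av}(i), $\int\rho\bar u^2\lesssim1+E/t$. Hence $|\int\rho u_1\bar u|\le E/2+C$ when $t_0$ is large. By \eqref{transport} and Korn's inequality, $\int\theta^{-1}\St:\nabla u\gtrsim\|\nabla u\|_2^2$. So \eqref{REI} gives constants $c_1,C_1>0$ such that
\begin{equation}\label{M}
1+\esssup_{[t_0,t]}E+\int_{t_0}^tD\,d\tau+\sigma'([t_0,t]\times\Omega)\le M(t):=C_1\Big(1+E(t_0)+\int_{t_0}^t\mathcal R\,d\tau\Big),
\end{equation}
where $\mathcal R=(I_1+I_2+I_3+I_4-c_1D)_+$ is locally integrable. The function $M$ is continuous and nondecreasing.

At time $t_0$, integrating $r-\rho^E$ from $0$ and using \eqref{basin} gives
\[
|y-\bar y|\lesssim(\e_0\sqrt{t_0}\,|x_1|)^{1/2}+\e_0\sqrt{t_0}\lesssim\e_0^{1/2}(\sqrt{t_0}+|\bar y|).
\]
By \eqref{compare} and \eqref{coer},
\begin{equation}\label{M0}
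M(t_0)\lesssim\e_0\sqrt{t_0}.
\end{equation}

\noindent\textbf{(ii) The a priori assumption.}
A \emph{block} is an interval $I=[T,T']$ with $t_0\le T<T'\le2T$. We write $L=\sqrt T$ and $\iint=\int_I\int_\Omega dx\,dt$. The a priori assumption on $I$ is that, for some number $A$ and a small $\e>0$,
\begin{equation}\label{apa}
M(T')\le A\le\e L .
\end{equation}
It implies $A\ge1$ and $1/L\le\e$.

\begin{Prop}[A priori estimate]\label{P}
For every $\nu\in(0,1)$ there is $C_\nu$ such that, for every integer $N\ge1$, there is $\e=\e(\nu,N)>0$ with the following property. If $M(T')\le\e\sqrt T$ on a block $[T,T']$, then
\begin{equation}\label{rec}
M(T')-M(T)\le\nu M(T')+C_\nu M\big(\max\{t_0,2^{-N}T\}\big).
\end{equation}
\end{Prop}

It is essential that $C_\nu$ does not depend on $N$.

\medskip
\noindent\textbf{(iii) The growth rate.}
Assume Proposition \ref{P}. Given $\alpha\in(0,\frac14]$, choose $\nu$ with $(1-\nu)2^\alpha\ge1+\nu$, and then $N$ with $C_\nu2^{-\alpha N}\le\nu$. Put $M_i=M(2^it_0)$.

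First let $\alpha=\frac14$. By \eqref{M0} we can fix $\e_0$ so small that $2^{\alpha(N+1)}M_0\le\frac12\e(\nu,N)\sqrt{t_0}$. We claim that $M_i\le2^{\alpha(i+N)}M_0$ for all $i$. Suppose this is known up to $i$, and let $T=2^it_0$. Then $M_{(i-N)_+}\le2^{\alpha i}M_0$. As long as $M(T')\le\e\sqrt T$, \eqref{rec} gives
\[
M(T')\le\frac{1+\nu}{1-\nu}\,2^{\alpha(i+N)}M_0\le2^{\alpha(i+1+N)}M_0\le\tfrac12\e\sqrt T .
\]
By continuity this holds up to $T'=2T$, which proves the claim.

So $M(t)=O(t^{1/4})$. For any other $\alpha$, the hypothesis of Proposition \ref{P} therefore holds on all late blocks. The same induction, started at a large index, gives $M_i=O(2^{\alpha i})$. This proves \eqref{Ca}.

\medskip
The rest of the section proves Proposition \ref{P}. All lemmas assume \eqref{apa} with $\e$ small. We use the weight
\[
G=\sech(y/L).
\]
By Lemma \ref{L:av}(i), $\int G\lesssim L$ and $|\p_1\log G|\le r/L\le\frac12$, so that $\eta*G\lesssim G$. By \eqref{gauss}, $|\p_y^i\p_t^l\tb|\lesssim L^{-i-2l}G$ on $I$ when $i+l\ge1$.

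\subsection{Estimates on large deviations}
Let $\vartheta=[\theta^4]^{1/4}$. The constant $\lambda_0$ below is large. In particular, $1+[p]\lesssim h$ wherever $r>\lambda_0/2$ or $\vartheta>\lambda_0$.

\begin{Lem}\label{L:ut}
We have
\begin{gather}
\int_I\|u\|_2^2dt\lesssim TA,\qquad\int_I\|u\|_6^2dt\lesssim T^{2/3}A,\qquad\int_I\|(H^{1/2}+H^{3/4})u\|_1^2dt\lesssim TA^2,\label{u}\\
\int(\zeta^2+\theta^4)\one_{|\zeta|>2}\lesssim A^2D,\qquad\vartheta^7\one_{\vartheta>\lambda_0}\lesssim AD .\label{th}
\end{gather}
\end{Lem}

\begin{proof}
The first two bounds follow from \eqref{poin} with $B=\{\rho<c\}$, since $A^2\le T$. The norm in the third is $\lesssim A^{1/2}\|u\|_2+A^{5/6}\|u\|_6$.

The functions $(|\zeta|-1)_+$ and $f=((\theta/\tb)^{3/2}-2)_+$ vanish outside a set of measure $\lesssim A$, and their Dirichlet integrals are $\lesssim D$. So \eqref{poin} bounds the integral of $\zeta^2\one_{|\zeta|>2}$, and gives $\|f\|_6^2\lesssim A^{4/3}D$. Since $\int f^{8/3}\lesssim A$, H\"older's inequality yields
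\[
\int f^{8/3}\lesssim A^{1/4}\|f\|_{8/3}^2\lesssim A^{1/4+5/12}\|f\|_6^2\lesssim A^2D .
\]
This proves the first part of \eqref{th}.

For the second, fix $x_1$ with $\vartheta>\lambda_0$. Put $\Phi=[f^{8/3}]^{3/8}(x_1)$, so that $\vartheta^{3/2}\lesssim\Phi\lesssim A^{3/8}$. As in Lemma \ref{L:av}(ii), $\Phi\le[f](x_1)+CD^{1/2}$. Comparing $[f](x_1)$ with its mean over an interval of length $\ell\ge1$, we get
\[
\Phi\lesssim(A/\ell)^{3/8}+(\ell D)^{1/2}.
\]
Take $\ell$ to be a large multiple of $A\Phi^{-8/3}$. Then $\Phi^{14/3}\lesssim AD$.
\end{proof}

There is no dissipation for the density, and its large values must be controlled through the momentum equation. The energy bounds $r$ in $L^{5/3}$. The next lemma raises this to $L^4$ in space and time.

\begin{Lem}[Compression estimate]\label{L:comp}
$\displaystyle\iint[p]\,r^{7/3}\one_{r>\lambda_0}\lesssim\e TA$.
\end{Lem}

\begin{proof}
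\textbf{Step 1. The functional.}
Averaging the momentum equation gives $\p_tj+\p_1\Pi=0$ with $\Pi=[\rho u_1^2+p-\St_{11}]$. By the Cauchy--Schwarz inequality, $\Pi-jw\ge[p]-[|\St|]$. Fix a level $\lambda$ with $\lambda_0/2\le\lambda\lesssim A^{3/5}$; higher levels are not attained by $r$. The function $b=(r-\lambda)_+$ satisfies
\[
\p_tb+\p_1(bw)=-\lambda\one_{r>\lambda}\p_1w .
\]
Let $\ell=\Lambda A\lambda^{-5/3}$, where $\Lambda$ is a large constant. Put $K=\ell^{-1}\eta(\cdot/\ell)$ and $K^\sharp=\ell\operatorname{sgn}(x_1)K$. Then $\p_1(K^\sharp*f)=f-K*f$, and therefore
\begin{equation}\label{bony}
\int(\Pi-jw)\,b=\frac d{dt}\int j\,(K^\sharp*b)+\int b\,(K*\Pi-w\,K*j)-\lambda\int\one_{r>\lambda}(K^\sharp*j)\,\p_1w .
\end{equation}

\textbf{Step 2. The right side.}
Write $B=A\lambda^{-1/3}$, and note that $B\gtrsim A^{4/5}\gtrsim\lambda^{4/3}$. Since $K\le1/\ell$,
\begin{equation}\label{Kb}
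K*[\rho|u|^2+p]\le C(1+\lambda^{5/3}/\Lambda),\qquad K*r\le C\lambda,\qquad K*[\rho|u|]\le C\lambda^{4/3},
\end{equation}
with $C$ independent of $\Lambda$ and $\lambda_0$. The same holds with $|x_1|K/\ell$ in place of $K$. In the rest of the proof, implicit constants may depend on $\Lambda$ and $\lambda_0$. Then $|K^\sharp*j|\lesssim\ell\lambda^{4/3}\simeq B$.

Let $d^*$ be the Hardy--Littlewood maximal function of $d$. Since $[|\St|]\lesssim A^{1/4}d$, we have
\[
[|\St|]+K*[|\St|]\lesssim Bd^* .
\]
By Lemma \ref{L:av}(ii) and $[|\rho u|^{5/4}]\lesssim A$,
\[
|w(x_1)|\le|[u](\tilde x_1)|+C|x_1-\tilde x_1|\,d^*(x_1)+C\frac{md}r(x_1),\qquad
|[u]|\,[\rho|u|]\le[\rho|u|^2]+CA^{4/5}d .
\]
Multiply the first inequality by $K(x_1-\tilde x_1)[\rho|u|](\tilde x_1)$ and integrate in $\tilde x_1$. With the second inequality and \eqref{Kb}, this gives
\[
|w\,K*j|\le K*[\rho|u|^2]+C_\Lambda B\,\frac mr\,d^* .
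\]
Where $b>0$ we have $[p]\ge c\lambda^{5/3}$. So if $\Lambda$ and $\lambda_0$ are large, the terms in \eqref{bony} containing $K*[\rho|u|^2+p]$ are at most $\frac12\int[p]b$. Using also $b\le r\le m$ and $r|\p_1w|\lesssim md$, we obtain
\[
\iint[p](r-\lambda)_+\lesssim A\lambda^{-1/3}\Big(\sum_{t=T,T'}\int r\one_{r>\lambda}+\iint md^*\one_{r>\lambda}\Big).
\]

\textbf{Step 3. Integration over the levels.}
Multiply by $\lambda^{1/3}$ and integrate over $\lambda>\lambda_0/2$. Denote the quantity in the lemma by $\mathcal Y$. On $\{r>\lambda_0/2\}$ we have $r^2m^2\le m^4\lesssim[p]r^{7/3}$, and the integral of $r^2$ over this set is $\lesssim A^{6/5}$. The set $\{\lambda_0/2<r\le\lambda_0\}$ contributes $O(TA)$ to $\iint[p]r^{7/3}$. Finally, $\iint(d^*)^2\lesssim A$. Hence
\[
\mathcal Y\lesssim A^{11/5}+A\iint rmd^*\one_{r>\lambda_0/2}\lesssim A^{11/5}+A^{3/2}(TA+\mathcal Y)^{1/2}.
\]
As $r$ is bounded, $\mathcal Y$ is finite. So $\mathcal Y\lesssim A^3+A^2L\lesssim\e TA$.
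\end{proof}

All quadratic errors will be bounded by the single density
\[
W=(1+r^2)H+|r-\rb|^2+\zeta^2+h+n,\qquad n=(1+[p])\big(r^{7/3}\one_{r>\lambda_0}+\vartheta^7\one_{\vartheta>\lambda_0}\big).
\]

\begin{Lem}\label{L:W}
We have
\begin{equation}\label{W}
\iint GW\lesssim\iint GH+\e TA,\qquad\iint W\lesssim TA .
\end{equation}
For $G_0=G$ and for $G_0=1$,
\begin{equation}\label{So}
\int G_0|\Sigma\omega|\lesssim\Big(\int G_0W\Big)^{1/2}D^{1/2}.
\end{equation}
Moreover, for a smooth function $k_1$ on $J$,
\begin{equation}\label{lin}
\begin{gathered}
m^4+\kappa r^2\lesssim1+W,\qquad|\kappa r-\bar k|^2\lesssim\kappa W,\qquad|r-\rb|\,(|\zeta|+|\pi|)\lesssim W,\\
\Sigma=\rb\,(c_p\zeta-V'\pi)+O(W),\qquad r(\kappa r-\bar k)=\bar k(r-\rho)+\rb\tb k'\zeta+k_1(\tb)\pi+O(W).
\end{gathered}
\end{equation}
\end{Lem}

\begin{proof}
Lemma \ref{L:comp} and \eqref{th} give $\iint n\lesssim\e TA+A^3\lesssim\e TA$. Since $\eta*G\lesssim G$, we have $\int Gh\lesssim\int GH$. Since $r$ changes by at most a factor $e$ over unit distance, $\int r^2H\one_{r>e\lambda_0}\lesssim\int n$. The term $\zeta^2$ is handled by \eqref{th}. Finally, $r-\rb=[\rho-\rb]+([\rb]-\rb)$. Here $[\rho-\rb]^2\lesssim h+n$, as one sees by separating $h\le1$ from $h>1$, and
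\[
\|[\rb]-\rb\|_2^2\lesssim\|\p_1\rb\|_2^2\lesssim L^{-1}\sup r\lesssim\e .
\]
This proves \eqref{W}.

For \eqref{So}, by Lemma \ref{L:av}(iii) it suffices to show that $m^2[|\Sigma|^{6/5}]^{5/3}\lesssim h+n$. If $h\le1$ this follows from \eqref{pw}. If $h>1$, then \eqref{growth} bounds the left side by $C(m^4+m^2\vartheta^6)$. By Lemma \ref{L:av}(i) and $r^{5/3}\lesssim[p]$, we have $m^2\lesssim(1+r)^{1/3}(1+[p])$. So Young's inequality gives
\[
m^4+m^2\vartheta^6\lesssim(1+[p])(1+r^{7/3}+\vartheta^7)\lesssim h+n .
\]
This also proves the bound on $m^4$.

Where $H\le c$, the other statements in \eqref{lin} follow from Taylor expansion in $(\theta,p)$ and Maxwell's relation $\p_ps|_\theta=-V'$. Where $H>c$, they follow term by term from \eqref{transport} and \eqref{growth}.
\end{proof}

\subsection{The basic energy estimate}

\begin{Lem}\label{L:en}
$\displaystyle M(T')-M(T)\lesssim\frac1T\iint GH+\e A+A^{1/2}$.
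\end{Lem}

\begin{proof}
By \eqref{lin}, the terms of $I_1$ which are linear in $\zeta$ and $\pi$ cancel. With \eqref{So} we get
\[
|I_1|+|I_2|\le c_1D+\frac CT\int GW .
\]
By \eqref{ubar} and Lemma \ref{L:av}(i), $|I_3|\lesssim T^{-3/2}\big((TA)^{1/2}+\int W\big)$. Its integral over $I$ is $\lesssim A^{1/2}+A/L$.

Next, $|\bar u_y|\lesssim T^{-1}$ and $\|\bar u_y\|_2\lesssim T^{-1}L^{1/2}$. By \eqref{lin}, and Lemma \ref{L:av}(iii) with $\alpha=\frac45$,
\[
|I_4|\lesssim T^{-1}D^{1/2}\Big\{\Big(L+\int W\Big)^{1/2}+A^{7/5}\Big\}.
\]
Its integral over $I$ is $\lesssim1+A^{19/10}/L\le1+\e A$. Now use \eqref{W}.
\end{proof}

It remains to estimate $\iint GH$, the energy inside the layer.

\subsection{Estimates on the small scales of the density}
For $A\le\ell\le L$, let $\av f$ be the convolution of $\mathring f$ with a smooth, even, nonnegative mollifier of scale $\ell$, supported in $[-\ell,\ell]$. Then
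\begin{equation}\label{moll}
\|\av f\|_2+\ell\|\p_1\av f\|_2\lesssim\min\{\|f\|_2,\ \ell^{-1/2}\|f\|_1\}.
\end{equation}

\begin{Lem}\label{L:sub}
Let $\beta$ be smooth, with $\beta(0)=0$ and $\beta'$ compactly supported. Let $b=G_0\,\beta(\rho-\rb)$, where $G_0=G$ or $G_0=1$. Then
\[
\Big|\iint\pi\,(b-\av b)\Big|\le C_\beta\Big(\frac\ell L+\e^{1/3}\Big)TA .
\]
\end{Lem}

\begin{proof}
We have $\|b\|_q\lesssim A^{1/q}$ for $q\ge2$. Regard $b$ as a function of $(\rho,y,t)$. The renormalized continuity equation gives
\[
\p_tb+\dv(bu)=f:=(b-\rho b_\rho)\dv u+b_t+\omega b_y .
\]
Since $|b_t|\lesssim G/T$ and $|b_y|\lesssim1/L$, Lemma \ref{L:av}(iii) gives $\iint f^2\lesssim A$.

Define
\[
\mathcal Bv=\nabla\Delta^{-1}(v-\mathring v)+e_1\int_{-\infty}^{x_1}(\mathring v-\av v)\,d\tilde x_1,\qquad\text{so that}\quad\dv\mathcal Bv=v-\av v .
\]
The second term is the convolution of $\mathring v$ with a kernel bounded by $1$ and supported in $[-\ell,\ell]$. The operators $\nabla\mathcal B$ and $\mathcal B\dv$ are bounded on $L^q$, $1<q<\infty$, uniformly in $\ell$. By the Young and Sobolev inequalities, $\|\mathcal Bv\|_2\lesssim\ell\|v\|_2$ and $\|\mathcal Bv\|_5\lesssim\ell^{7/10}\|v\|_2$. So by \eqref{pw} and $A\le\ell$,
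\[
\Big|\int\rho u\cdot\mathcal Bv\Big|\lesssim(\ell A^{1/2}+\ell^{7/10}A^{4/5})\|v\|_2\lesssim\ell A^{1/2}\|v\|_2 .
\]

These bounds allow us, by density, to test the momentum equation with $\mathcal Bb$:
\begin{align*}
\iint\pi(b-\av b)={}&\Big[\int\rho u\cdot\mathcal Bb\Big]_T^{T'}-\iint\rho u\cdot\mathcal Bf+\iint\St:\nabla\mathcal Bb\\
&+\iint\big(\rho u\cdot\mathcal B\dv(bu)-\rho u\otimes u:\nabla\mathcal Bb\big).
\end{align*}
The first two terms are $\lesssim\ell LA$. The third is $\lesssim LA$, because $\|(1+\theta)\nabla\mathcal Bb\|_2\lesssim\|b\|_2+A^{1/4}\|b\|_4\lesssim A^{1/2}$. In the last term, split $\rho$ into a bounded part and a part with $L^{5/3}$ norm $\lesssim A^{3/5}$. By \eqref{u}, this term is at most a constant times
\[
\int_I\big(\|u\|_2\|u\|_6\|b\|_3+A^{3/5}\|u\|_6^2\|b\|_{15}\big)dt\lesssim T^{5/6}A^{4/3}+T^{2/3}A^{5/3}\lesssim\e^{1/3}TA .\qedhere
\]
\end{proof}

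\subsection{Estimates on the acoustic modes}
In the rest of this section $\ell=\e^{1/5}L$. Then $A\le\e^{4/5}\ell$ and $\ell\ge L^{4/5}$.

\begin{Lem}\label{L:ac}
$\displaystyle\iint G\av\pi^2\lesssim\e^{1/5}TA$.
\end{Lem}

\begin{proof}
\textbf{Step 1. The linearized pressure.}
Let $q=\alpha_1(\tb)(\rho-\rb)+\alpha_2(\tb)(\rho s-\rb\bar s)$ be the linearization of $\pi$ in the variables $(\rho,\rho s)$. Then $q=\pi+O(H)$, and $q=\alpha_1\rho+\alpha_2\rho s-\bar K$ with $\bar K=\bar z^2/\rb$. Since the pressure is constant along the wave, $\alpha_1R'+\alpha_2(RS)'=0$. Hence \eqref{NS} gives
\begin{equation}\label{q}
\p_tq+\dv(qu)+\bar K\dv u=q'D_t\tb+\dv(\alpha_2\kappa\nabla\log\theta)+\big(\alpha_2\sigma-\kappa\nabla\log\theta\cdot\nabla\alpha_2\big),
\end{equation}
where $q'=\alpha_1'(\rho-\rb)+\alpha_2'(\rho s-\rb\bar s)$. Both $q$ and $q'$ are $O(H^{1/2}+H^{3/4})$.

\textbf{Step 2. The averaged system.}
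The mean of $1+\E$ over any slab of length $2\ell$ is bounded. Put $Y=\av y$. Since $A/\ell$ is small,
\[
\p_1Y=\av r\simeq1,\qquad|\p_tY|=|\av j|\lesssim(A/\ell)^{1/2},\qquad|y(\tilde x_1)-Y(x_1)|\lesssim\ell\quad\text{for }|\tilde x_1-x_1|\le\ell .
\]
Let $\hat\rho$ and $\hat K$ be $\rb$ and $\bar K$ evaluated at $(Y,t)$. We claim that
\begin{equation}\label{acs}
\p_t\av q+\hat K\p_1\av{u_1}=f_1,\qquad\p_t\av{\rho u_1}+\p_1\av q=f_2,\qquad\int_I(\|f_1\|_2+\|f_2\|_2)\,dt\lesssim\e^{1/5}LA^{1/2},
\end{equation}
where $f_1$ is a measure in time. We list the contributions to the last integral, using \eqref{moll}.
\begin{itemize}
\item By \eqref{u}, the terms $\p_1\av{qu_1}$ and $\p_1\av{q-\pi-\rho u_1^2}$ give $\ell^{-3/2}TA\le\e^{1/5}LA^{1/2}$.
\item The commutator $\hat K\av{\dv u}-\av{\bar K\dv u}$ and the term $\p_1\av{\St_{11}}$ give $(\ell/L+1/\ell)LA^{1/2}$.
\item By Lemma \ref{L:av}(iii) with $\alpha=\frac34$, the term $\av{q'D_t\tb}$ gives $(1+\ell^{-1/2}A^{27/20})A^{1/2}\lesssim\e LA^{1/2}$.
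\item By Lemma \ref{L:W}, $\iint\kappa|\nabla\tb|^2\lesssim L$, and so $\sigma(I\times\Omega)\lesssim L$. Thus the last two terms of \eqref{q} give $\ell^{-1}L^{3/2}+\ell^{-1/2}L\lesssim L^{7/10}\le\e^{3/10}L$.
\end{itemize}
This proves \eqref{acs}. By \eqref{moll} and \eqref{u} we also have
\begin{equation}\label{acs2}
\|\av q\|_2+\|\av{\rho u_1}\|_2\lesssim A^{1/2},\qquad\iint\big|\av{\rho u_1}-\hat\rho\av{u_1}\big|^2\lesssim\Big(\frac{\ell^2}{L^2}+\frac A\ell\Big)TA\lesssim\e^{2/5}TA .
\end{equation}

\textbf{Step 3. The multiplier.}
Let $\Gamma=\exp\big(\Lambda\int_{-\infty}^{Y/L}\sech\xi\,d\xi\big)$. By \eqref{gauss} we can fix $\Lambda$ so large that $\p_1(\Gamma\hat\rho\hat K)\ge0$. Then $\Gamma\simeq1$, $\p_1\Gamma\simeq G/L$ and $|\p_t\Gamma|\lesssim\e^{2/5}/L$. By \eqref{acs},
\begin{align*}
\frac d{dt}\int\Gamma\av{\rho u_1}\av q={}&\frac12\int\p_1\Gamma\,\av q^2+\frac12\int\p_1(\Gamma\hat\rho\hat K)\av{u_1}^2-\int\Gamma\hat K\big(\av{\rho u_1}-\hat\rho\av{u_1}\big)\p_1\av{u_1}\\
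&+\int\p_t\Gamma\,\av{\rho u_1}\av q+\int\Gamma\big(f_1\av{\rho u_1}+f_2\av q\big).
\end{align*}
Integrate over $I$. By \eqref{acs} and \eqref{acs2}, the left side and the last three terms give $O(\e^{1/5}LA)$. Hence $\iint G\av q^2\lesssim\e^{1/5}TA$. Finally, $\|\av{\pi-q}\|_2^2\lesssim A^2/\ell\le\e^{4/5}A$.
\end{proof}

Let $\tilde\zeta=\max\{-2,\min\{\zeta,2\}\}$.

\begin{Lem}\label{L:red}
We have
\begin{equation}\label{red}
\iint GH\lesssim\iint G\tilde\zeta^2+\e^{1/5}TA .
\end{equation}
If $f(y,t)$ satisfies $|f|+L|f_y|\le G$, then
\begin{equation}\label{pif}
\int_I\Big|\int\pi f\Big|^2dt\lesssim\e^{1/5}TLA .
\end{equation}
\end{Lem}

\begin{proof}
Choose $\beta$ in Lemma \ref{L:sub} odd, nondecreasing, and equal to the identity near $0$. We claim that
\begin{equation}\label{mono}
H\le C\pi\,\beta(\rho-\rb)+C'\big(\tilde\zeta^2+\theta^4\one_{|\zeta|>2}\big).
\end{equation}
For large $\rho$ we have $\pi\beta\gtrsim p\gtrsim H$. For bounded $\rho$ and $|\zeta|>2$, we have $H+|\pi|\lesssim1+\theta^4$. For bounded $\rho$ and $|\zeta|\le2$, the inequality $\p_\rho p>0$ gives $\pi\beta\ge c|\rho-\rb|^2-C\zeta^2$. This proves \eqref{mono}.

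Multiply \eqref{mono} by $G$, and apply \eqref{th} and Lemma \ref{L:sub} with $b=G\beta$. The remaining term is
\[
\iint\pi\av b=\iint\av\pi\,b\lesssim\Big(\iint G\av\pi^2\Big)^{1/2}\Big(\iint GH\Big)^{1/2},
\]
so \eqref{red} follows from Lemma \ref{L:ac}.

For \eqref{pif}, write $\int\pi f=\int\av\pi f+\int\pi(f-\av f)$. The first term is handled by Lemma \ref{L:ac}. For the second, $|f-\av f|\lesssim(\ell/L)G$ and $\int G|\pi|\lesssim(LA)^{1/2}$.
\end{proof}

\subsection{Estimates on the entropy mode}

\begin{Lem}\label{L:Q}
If $|\phi|+L|\phi_y|\le1$, then $\int_I|\mathcal Q[\phi]|\lesssim A$. If in addition
\begin{equation}\label{adj}
c_p\phi_t+\bar k\phi_{yy}=0,
\end{equation}
and $L^i|\p_y^i\phi|\le G$ for $0\le i\le3$, then the total variation of $\int\tb\Sigma\phi$ on $I$ is $\lesssim\e^{1/10}(LA)^{1/2}$.
\end{Lem}

\begin{proof}
By \eqref{lin} and \eqref{W},
\begin{equation}\label{F}
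\iint\kappa^{-1}|F|^2\lesssim A .
\end{equation}
Together with \eqref{M} and \eqref{So}, this bounds the first three terms of $\mathcal Q$ by $CA$. By Lemma \ref{L:av}(iv) and \eqref{lin}, the last two give at most a constant times
\[
T^{-3/2}\iint Gr^2+T^{-1}A^{3/5}\iint Gm^2d\lesssim1+A^{11/10}L^{-1/2}\lesssim A .
\]

Now assume \eqref{adj}. An integration by parts gives
\[
-\int rF_1\phi_y=\int r\zeta(\bar k\tb\phi_y)_y-\int r(\kappa r-\bar k)\tb_y\phi_y-\int(\kappa r-\bar k)\tb\phi_y\,\p_1\zeta .
\]
The last term contributes $O(A)$ on $I$. Insert the expansions \eqref{lin} in the other terms of \eqref{ent}. Their coefficients are $O(G/T)$, so the errors $O(W)$ contribute $O(A)$. So does the term with $r-\rho$, by Lemma \ref{L:av}(iv). Since $\bar F=\bar k\tb_y$ and $\bar F_y=c_p\tb_t$, the coefficient of $\rb\zeta$ is
\[
c_p(\tb\phi)_t-(\bar F\phi)_y+(\bar k\tb\phi_y)_y-\tb k'\tb_y\phi_y=\tb\,(c_p\phi_t+\bar k\phi_{yy})=0 .
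\]
What remains is $T^{-1}\int\pi f$ with $|f|+L|f_y|\lesssim G$. By \eqref{pif} it contributes $O(\e^{1/10}(LA)^{1/2})$. Finally, $A\le\e^{1/2}(LA)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Let $A=M(T')$ and $M_*=M(\max\{t_0,2^{-N}T\})$. We take $\e$ small in terms of $\nu$ and $N$.

\textbf{Step 1. Reduction to finitely many averages.}
Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac13,\frac23]$. For integers $|i|\le\nu^{-2}$, put $\chi_i(y)=\chi(y/(\nu L)-i)$. By Lemma \ref{L:av}(i), the slab $\{i\le y/(\nu L)\le i+1\}$ and the slab corresponding to its middle third both have length $\simeq\nu L\ge1$. Outside all these slabs, $G\lesssim\nu$. Poincar\'e's inequality on each slab gives
\[
\int G\tilde\zeta^2\lesssim\nu A+\nu^2TD+\frac1{\nu L}\sum_i\Big|\int\rb\tb c_p\tilde\zeta\chi_i\Big|^2 .
\]
Since $\Sigma=\rb(c_p\tilde\zeta-V'\pi)+O(H)$, \eqref{pif} yields
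\begin{equation}\label{fin}
\frac1T\iint G\tilde\zeta^2\le C\nu A+C_\nu\e^{1/5}A+\frac{C_\nu}L\max_i\esssup_{\tau\in I}\Big|\int(\tb\Sigma\chi_i)(\tau)\Big|^2 .
\end{equation}

\textbf{Step 2. Duality.}
Let $t_1=t_0$ if $2^{-N}T\le t_0$. Otherwise choose a generic time $t_1\ge t_0$ in $[2^{-N-1}T,2^{-N}T]$. In both cases $E(t_1)\le M_*$. Given $i$ and $\tau\in I$, solve \eqref{adj} backward on $[t_1,\tau]$ with $\phi(\cdot,\tau)=\chi_i$.

In the variables $(y/L,t/T)$ this equation is uniformly parabolic, and the derivatives of its coefficient are bounded in terms of $N$. So $\phi$ and its derivatives obey Gaussian bounds with constants $C_{\nu,N}$. Divide $[t_1,\tau]$ into at most $N+2$ blocks. Each satisfies \eqref{apa} with the same $A$, and with $2^{N}\e$ in place of $\e$. Lemma \ref{L:Q} gives
\[
\Big|\int(\tb\Sigma\chi_i)(\tau)\Big|\le\Big|\int(\tb\Sigma\phi)(t_1)\Big|+C_{\nu,N}\,\e^{1/10}(LA)^{1/2}.
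\]
The functions $\exp(\pm y/L+C(\tau-t)/T)$ are supersolutions of the backward equation. So $0\le\phi\le C_\nu e^{-|y|/L}$, with $C_\nu$ independent of $N$. By \eqref{pw} and Lemma \ref{L:av}(i), the first term on the right is at most $C_\nu(LM_*)^{1/2}$.

\textbf{Step 3. Conclusion.}
Combine this with Lemma \ref{L:en}, \eqref{red} and \eqref{fin}, and use $A^{1/2}\le\nu A+\nu^{-1}M_*$. We obtain
\[
M(T')-M(T)\le\big(C\nu+C_{\nu,N}\,\e^{1/5}\big)A+C_\nu M_* .
\]
Replace $\nu$ by $\nu/(2C)$ and choose $\e$ small. This is \eqref{rec}.
\end{proof}

\section{Proof of Theorem \ref{T2}: convergence in Eulerian coordinates}\label{S4}

\subsection{The position of the layer}

\begin{Lem}\label{L:pos}
As $\tau\to\infty$, $\ \|(\tb-\theta^E)(\tau)\|_\infty+\tau^{-1/4}\|(\tb-\theta^E)(\tau)\|_2\to0$.
\end{Lem}

\begin{proof}
We write $f\lessapprox f'$ if $|f|\le C_\nu\tau^\nu f'$ for every $\nu>0$; here constants may depend on the solution. Divide $[t_0,\tau]$ into $O(\log\tau)$ dyadic blocks. By Section \ref{S3}, each satisfies \eqref{apa} with $A\lessapprox1$.

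\textbf{Step 1. Acoustic test functions.}
Let $\lambda=\tau^{3/5}$. Choose a smooth function $\chi$ with $\chi=1$ on $(-\infty,\tau-\lambda]$, $\chi=0$ on $[\tau,\infty)$ and $|\chi'|\lesssim1/\lambda$. Choose a smooth nondecreasing $\mathfrak z(y)$ with $\mathfrak z=\pm z_\pm$ for $\pm y\ge\sqrt\tau$ and $\mathfrak z_y\lesssim\tau^{-1/2}$. Set
\[
\psi=\chi(t+|y|/z_\pm)\ \text{ for }\pm y\ge0,\qquad\phi=-\mathfrak z\psi,\qquad\phi^\sharp=\frac{V'}{c_p}\phi,\qquad\tilde q=\rho\bar v-1+\frac{V'}{S'}\Sigma .
\]
Expanding $1/\rho$ in the variables $(p,s)$ gives $\tilde q=\rb\pi/\bar z^2+O(H)$.

Test the momentum equation with $\psi e_1$ and the continuity equation with $\bar v\phi$. Add \eqref{ent} for $\phi^\sharp$, and subtract $\frac d{dt}\int\phi=\int(\phi_t-j\phi_y)$. The result is
\begin{equation}\label{dual}
\frac d{dt}\int(\rho u_1\psi+\tilde q\phi)=\int\big\{\rho u_1\psi_t+j\phi_y+r\pi\psi_y+\tilde q\phi_t+r\bar v_t\phi\big\}+\mathcal Q[\phi^\sharp]+I_5+I_6,
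\end{equation}
where
\begin{align*}
I_5&=\int\big\{(\rho u_1\omega-r\St_{11})\psi_y+\rho\omega(\bar v\phi)_y-rF_1\phi^\sharp_y\big\},\\
I_6&=\int\big\{\Sigma\phi\,(V'/S')_t-r\zeta(\bar F\phi^\sharp)_y+(\rho-r)\bar v_t\phi\big\}.
\end{align*}
On a block, $\psi_y$, $(\bar v\phi)_y$ and $\phi^\sharp_y$ are $O(1/L)$, and their $L^2(\Omega)$ norms are $\lessapprox L^{-1/2}$. By Lemma \ref{L:av}(iii) and \eqref{F}, $\int_I|I_5|dt\lessapprox L^{1/2}$. The first two integrands in $I_6$ are $\lesssim T^{-1}G(W^{1/2}+W)$, and the third is handled by Lemma \ref{L:av}(iv). So $\int_I|I_6|dt\lessapprox L^{1/2}$. With Lemma \ref{L:Q}, the last three terms of \eqref{dual} contribute $\lessapprox\tau^{1/4}$ on $[t_0,\tau]$.

The integral on the left of \eqref{dual} vanishes at time $\tau$. At time $t_0$ it is $o(\sqrt\tau)$, because $\rho u$ and $\tilde q$ are then fixed functions in $L^1+L^2$, and $\psi$ is supported in $|y|\lesssim\tau$.

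\textbf{Step 2. Cancellation outside the layer.}
For $\pm y>0$, the expression in braces in \eqref{dual} equals
\[
-(j\mathfrak z_y+r\mathfrak z\bar v_t)\psi+\Big(\rho u_1\mp\frac{\mathfrak z}{z_\pm}j\pm\frac{r\pi}{z_\pm}-\mathfrak z\tilde q\Big)\chi'.
\]
We have $\rho u_1-j=(\rho-r)u_1+\omega$ and $|\bar z-z_\pm|+|\mathfrak z\mp z_\pm|\lesssim e^{-|y|/\sqrt\tau}$. So by \eqref{lin}, the coefficient of $\chi'$ is at most a constant times
\[
|\rho-r||u|+W+|\omega|+e^{-|y|/\sqrt\tau}\big(|j|+H^{1/2}\big).
\]
Multiply by $|\chi'|$ and integrate over $[t_0,\tau]\times\Omega$. By \eqref{u} and \eqref{W}, the first two terms give $\lessapprox\tau/\lambda=\tau^{2/5}$. The third gives $\lessapprox(\tau/\lambda)^{1/2}$. For $t\le\tau-2\lambda$ we have $\psi=1$ on $|y|\le c\lambda$, so the last term is negligible at those times. The times $t\ge\tau-2\lambda$ give $\lessapprox\tau^{1/4}$, since $\|j\|_2\lessapprox1$.

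As $dy=r\,dx_1$, we have shown that
\begin{equation}\label{wz}
\int_{t_0}^\tau\!\!\int_\R(w\mathfrak z_y+\mathfrak z\bar v_t)\,\psi\,dy\,dt=o(\sqrt\tau).
\end{equation}
Moreover $\int_\R|w|\mathfrak z_y\,dy\lessapprox\tau^{-1/4}$ and $\int_\R|\bar v_t|dy\lesssim t^{-1/2}$. So replacing $\psi$ by $1$ in \eqref{wz} causes an error $\lessapprox\lambda\tau^{-1/4}=o(\sqrt\tau)$.

\textbf{Step 3. The displacement.}
Let $X(\cdot,t)$ be the inverse of $y(\cdot,t)$, so that $X_t=w$, and put $\mathcal X=X-\bar x$. By \eqref{match},
\[
\int_\R(\bar x_t\mathfrak z_y+\mathfrak z\bar v_t)\,dy=\int_\R(\mathfrak z\bar x_t)_y\,dy=t^{-1/2}(z_+U_++z_-U_-)=0 .
\]
Therefore $\int_\R\mathfrak z_y\big(\mathcal X(y,\tau)-\mathcal X(y,t_0)\big)dy=o(\sqrt\tau)$.

For $t\le\tau$ we have $\|r-\rb\|_2\lessapprox1$, since $|[\rho-\rb]|\lesssim h^{1/2}+h$. So Lemma \ref{L:av}(i) gives
\[
|\mathcal X(y,t)-\mathcal X(0,t)|=\Big|\int_{X(0,t)}^{X(y,t)}(1-r\bar v)\,dx_1\Big|\lessapprox(1+|y|)^{1/2}.
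\]
Since $\int_\R\mathfrak z_y\,dy=z_++z_-$, it follows that $\mathcal X(0,\tau)=o(\sqrt\tau)$. Hence $|\mathcal X(y,\tau)|\le o(1)(\sqrt\tau+|y|)$, uniformly in $y$. Finally, $|y-\bar y|\lesssim|\mathcal X|$, and \eqref{compare} completes the proof.
\end{proof}

By \eqref{coer}, $\E(\theta^E)\lesssim\E+|\tb-\theta^E|^2$. So \eqref{Ca} and Lemma \ref{L:pos} give \eqref{Cb}. The translation of time does not matter, because $\theta^E(\cdot,t+t_0)-\theta^E(\cdot,t)\to0$ in $L^2\cap L^\infty$.

\subsection{Proof of \eqref{Cc}}
By Lemma \ref{L:pos} it suffices to prove \eqref{Cc} with $\E=\E(\tb)$ in place of $\E(\theta^E)$. We work on $I=[T,2T]$ with $A=M(2T)\le T^{o(1)}$ and $\e=A/L$. Fix a small $\nu>0$, and then $\nu'>0$ small in terms of $\nu$. By \eqref{coer},
\begin{equation}\label{split}
\E\le C\nu^2+C\Big\{\rho|u|^2\one_{|u|>\nu}+(1+\theta^4)\one_{|\zeta|>\nu'}+H\one_{|\rho-\rb|>2\nu}\Big\}.
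\end{equation}

The functions $(|u|-\nu/2)_+$ and $(|\zeta|-\nu'/2)_+$ vanish outside a set of measure at most $C_\nu A$. By \eqref{poin} and \eqref{th}, the first two terms in braces have spatial integral at most $C_\nu A^3D$. So their space-time integral is $o(T)$.

For the third term, choose $\beta$ in Lemma \ref{L:sub} odd, nondecreasing, and vanishing exactly on $[-\nu,\nu]$. Put $b=\beta(\rho-\rb)$. The argument for \eqref{mono} gives
\[
H\one_{|\rho-\rb|>2\nu}\le C_\nu\pi b+C'_\nu(1+\theta^4)\one_{|\zeta|>\nu'} .
\]
Take $\ell=L^{1/2}$. Lemma \ref{L:sub} gives $\iint\pi(b-\av b)=o(T)$. Also
\[
\Big|\int\pi\av b\Big|\le\|\av\pi\|_\infty\|b\|_1\le C_\nu(A/\ell)^{1/2}A\longrightarrow0 .
\]
Hence $\iint(\E-C\nu^2)_+=o(T)$ by \eqref{split}. As $\nu$ is arbitrary, this proves \eqref{Cc} and completes the proof of Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}: global existence}\label{S5}

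Let $\Omega_n=(-n,n)\times\T^2$. We use two results from the existence theory for \eqref{EOS}--\eqref{transport}.
\begin{enumerate}
\item[(E1)] \cite[Theorem 3.1]{FN}. In $\Omega_n$, with $u=0$ and no heat flux on the boundary, data of finite energy and positive mass generate a weak solution on $(0,n)$. It satisfies (i) and (ii) of Definition \ref{D:weak}, where the test functions in the continuity and entropy equations need not vanish on the boundary. It conserves the total energy. The theorem is stated for smooth bounded domains in $\R^3$; periodicity in $x_2,x_3$ does not affect its proof.
\item[(E2)] Weak sequential stability \cite[Chapter 3]{FN}. The argument is local, and is applied to invading domains in \cite{JJN}. Suppose that for these solutions $\int_{\Omega_n}\E(\theta_B)$ and the mass of $\sigma_n$ are bounded uniformly in $n$ on bounded time intervals. Then along a subsequence $\rho_n,\theta_n$ converge almost everywhere, $u_n$ weakly in $L^2_{loc}H^1_{loc}$, and $\sigma_n$ weakly as measures. The conserved quantities and fluxes in \eqref{NS} converge in distributions to those of the limit, which satisfies (i) and (ii).
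\end{enumerate}

So we need a uniform bound. Taking $\Theta=\theta_B$ in \eqref{ball} does not give one directly, because of the flux $\theta^3u$. We use the mass coordinate again.

Take the solution in $\Omega_n$ with the restricted data, and extend it by $(\rho_\pm,0,\theta_\pm)$. The extension solves the continuity equation in $\Omega$. Define $y$ as before, now with $y(0,0)=0$. For a large $\Lambda$ put
\[
\Theta=\theta_B(y/\Lambda),\qquad E_n=\int_{\Omega_n}\E(\Theta)\,dx,\qquad A=\Lambda+E_n .
\]
Since the total energy is conserved, \eqref{ball} holds in $\Omega_n$ for this $\Theta$. Lemma \ref{L:av} applies, with reference temperature $\theta_\pm$ outside $\Omega_n$. Its parts (i) and (iii) give
\[
\int_{\Omega_n}\kappa|\nabla\Theta|^2dx\lesssim\Lambda^{-2}A^{11/5},\qquad
\int_{\Omega_n}|\rho(s-S(\Theta))D_t\Theta|\,dx\lesssim\Lambda^{-1}A^{27/20}\|\nabla u\|_2 .
\]
If $\Lambda$ is large in terms of the data, then $E_n(0)\lesssim\Lambda$. By Young's and Korn's inequalities,
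\[
E_n(\tau)+c\,\sigma_n([0,\tau]\times\overline{\Omega}_n)\le C\Lambda+C\Lambda^{-2}\int_0^\tau(\Lambda+E_n)^{27/10}dt .
\]
Hence the left side is $\lesssim\Lambda$ for $\tau\le c\Lambda^{3/10}$, uniformly in $n$.

On this time interval $|\p_ty|=|j|\le C_\Lambda$. So by Lemma \ref{L:av}(i), the set where $\Theta\ne\theta_B$ has measure at most $C_\Lambda$, and $\int_{\Omega_n}\E(\theta_B)dx\le C_\Lambda$ by \eqref{coer}. Since $\Lambda$ is arbitrary, we have uniform bounds on every bounded time interval.

By (E2), a subsequence converges to a global solution satisfying (i) and (ii). The integrability required in Definition \ref{D:weak} follows from the uniform bounds and \eqref{poin}. In \eqref{ball} with $\Theta=\theta_B$, the right side involves only the mass and entropy fluxes in $|x_1|\le1$, and so it converges. The left side is lower semicontinuous after integration against a nonnegative function of $\tau$. Thus (iii) holds for the limit. \qed

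\end{document}
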